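\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Ricci pinching below the Clifford bound]{Homology of Compact Submanifolds with Ricci Curvature Pinched below the Clifford Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge, Tao and Zhou proved that a compact submanifold of a Euclidean or spherical space form with $\Ric\ge\alpha(n,k,H,c)$ is either $k$-connected or an Einstein Clifford torus. We show that under an explicit smaller bound, homology can occur in at most one of the degrees $1,\dots,k$, and its rank is at most that of a product of two spheres. In particular, if $n\ge7$ and $k\ge n/3$, their hypothesis forces the integral homology of a sphere or of a product of two spheres, up to torsion in degree $(n-1)/2$ when $n$ is odd. This fails for each fixed $k$ when $n$ is large: for every $\varepsilon>0$ we construct submanifolds of codimension two with $\Ric>(n-2-\varepsilon)(c+H^2)$ and arbitrarily complicated homology.
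\end{abstract}

\maketitle

\section{Introduction}

Let $F^{n+m}(c)$ be the simply connected space form of curvature $c\ge0$, and let $H$ be the length of the normalized mean curvature vector of a compact submanifold $M^n$. The study of Ricci pinching goes back to Ejiri \cite{Eji}, who classified the simply connected minimal submanifolds of the unit sphere with $n\ge4$ and $\Ric\ge n-2$. Xu and Gu \cite{XG} extended this to parallel mean curvature. With no assumption on the mean curvature, they proved that $\Ric>(n-2)(c+H^2)$ makes $M$ a topological sphere, and Dajczer and Vlachos \cite{DV2} treated the non-strict inequality. Smaller lower bounds still force homology to vanish in low degrees \cite{V07,XLG,CS,DV1,DJV}. Our starting point is the following sharp result. For $2\le k\le[\frac n2]$ put
\[
s_k:=\frac1{k-1}+\frac1{n-k-1}=\frac{n-2}{(k-1)(n-k-1)},\qquad
\alpha(n,k,H,c):=\frac{n^2(c+H^2)}{n+2+s_k}.
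\]
The numbers $s_k$ decrease with $k$, and $\alpha$ is the function of \cite{GTZ} written in another form.

\begin{thm}[Ge--Tao--Zhou \cite{GTZ}]\label{GTZ}
Let $M^n$, $n\ge5$, be compact, connected and isometrically immersed in $F^{n+m}(c)$, $c\ge0$. Suppose that $\Ric\ge\alpha(n,k,H,c)$ for an integer $2\le k\le[\frac n2]$. Then either $\pi_1(M)=0$ and $H_j(M;\Z)=H_{n-j}(M;\Z)=0$ for $1\le j\le k$, or $M$ is isometric to the Einstein Clifford torus
\[
\mathbb T_k=S^k\Big(\sqrt{\tfrac{k-1}{n-2}}\,r\Big)\times S^{n-k}\Big(\sqrt{\tfrac{n-k-1}{n-2}}\,r\Big)
\]
in an umbilical sphere $S^{n+1}(r)$. This torus has $\Ric=\alpha(n,k,H,c)$.
\end{thm}

Theorem \ref{GTZ} does not bound the Betti numbers in degrees $k<j<n-k$. To reach these degrees one has to go below the constant at which a Clifford torus appears. We therefore introduce
\[
\beta(n,k,H,c):=\frac{n^2(c+H^2)}{n+2+\frac65s_k}.
\]
For $n\ge6$, $3\le k\le[\frac n2]$ and $c+H^2>0$, the two functions compare as follows.
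\begin{itemize}
\item[(a)] $\alpha(n,2,H,c)<\beta(n,k,H,c)<\alpha(n,k,H,c)$, since $s_2/s_3\ge\frac43$.
\item[(b)] $\beta(n,[\frac n2],H,c)\le\big(n-2-\frac{4(n-2)}{5n^2+4}\big)(c+H^2)$, with equality for even $n$.
\end{itemize}
Our main theorem describes the homology under the smaller bound. The pinching is pointwise, and the codimension and the mean curvature are arbitrary.

\begin{thm}\label{A}
Let $M^n$, $n\ge6$, be compact, connected and isometrically immersed in $F^{n+m}(c)$, $c\ge0$. Suppose that
\[
\Ric\ge\beta(n,k,H,c)
\]
for an integer $3\le k\le[\frac n2]$. Then $\pi_1(M)=0$, and one of the following holds.
\begin{itemize}
\item[(1)] $H_j(M;\Z)=H_{n-j}(M;\Z)=0$ for $1\le j\le k$.
\item[(2)] This vanishing fails for exactly one $j=p\le k$. Moreover $s_p\le\frac65s_k$, and
\[
\begin{cases}
H_p(M;\Z)\cong H_{n-p}(M;\Z)\cong\Z&\text{if }p<k,\\
H_p(M;\Z)\cong\Z^2&\text{if }p=k=\frac n2,\\
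b_p(M)\le1&\text{if }p=k<\frac n2.
\end{cases}
\]
\end{itemize}
\end{thm}

Every $p$ allowed in (2) occurs, for the torus $\mathbb T_p$. The choice $k=[\frac n2]$ controls all degrees. It gives a gap of order $1/n$ below the constant $n-2$. For comparison, the corresponding gap in Theorem \ref{GTZ} is zero for even $n$ and of order $1/n^3$ for odd $n$.

\begin{cor}\label{CorA}
Let $M^n$, $n\ge6$, be compact, connected and isometrically immersed in $F^{n+m}(c)$, $c\ge0$. Suppose that $\Ric\ge\beta(n,[\frac n2],H,c)$, which holds in particular if
\[
\Ric\ge\Big(n-2-\frac{4(n-2)}{5n^2+4}\Big)(c+H^2).
\]
Then $M$ is simply connected, $\sum_jb_j(M)\le4$, and $H_j(M;\Z)$ is torsion-free for $j\ne\frac{n-1}2$. If $n$ is even, or if $n$ is odd and $H_{(n-1)/2}(M;\Z)$ is torsion-free, then $M$ is homeomorphic to $S^n$ or has the integral homology of $S^p\times S^{n-p}$ for some $3\le p\le\frac n2$. If $n=6$, then $M$ is diffeomorphic to $S^6$ or $S^3\times S^3$.
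\end{cor}

This strengthens the conclusion of Theorem \ref{GTZ} under its own hypothesis.

\begin{cor}\label{CorB}
In Theorem \ref{GTZ}, let $n\ge7$ and $k\ge n/3$. Then either $M$ is isometric to $\mathbb T_k$, or the conclusions of Corollary \ref{CorA} hold with $p>k$.
\end{cor}

Einstein products of three round spheres have $\Ric\le(n-3)(c+H^2)$, which is less than $\alpha(n,2,H,c)$. One might therefore expect Corollary \ref{CorB} to hold for all $k\ge2$. Our second theorem disproves this. It also shows that the gap in Corollary \ref{CorA} cannot be made independent of $n$.

\begin{thm}\label{B}
Let $\varepsilon>0$, $c\ge0$, and let $K$ be a nonempty finite simplicial complex. For every sufficiently large $n$ there is a compact connected embedded submanifold $M^n\subset F^{n+2}(c)$ with
\[
\Ric>(n-2-\varepsilon)(c+H^2)
\]
and an integer $N$ such that $\widetilde H_j(K;\Z)$ is a direct summand of $H_{j+N}(M;\Z)$ for every $j$.
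\end{thm}

We have $n^2/(n+2+s_k)=n-2-\frac1{k-1}+O(\frac1n)$ for fixed $k$. So these examples satisfy the hypothesis of Theorem \ref{GTZ} when $\varepsilon<\frac1{k-1}$ and $n$ is large. Unbounded Betti numbers under the intrinsic condition $\Ric>0$ alone are due to Sha and Yang \cite{SY}.

We do not claim that $\frac65$ is optimal. We also leave open the range between bounded $k$ and $k$ proportional to $n$, the middle torsion for odd $n$, and the diffeomorphism type for $n>6$.

Vlachos \cite{V26} recently obtained conclusions on Betti numbers similar to (2) from a sharp bound on the second fundamental form, under which the relevant harmonic forms are parallel. Our hypothesis only gives a negative lower bound for the Bochner operator. We use a spectral gap to show that there is room for at most one almost parallel form, up to Hodge duality. For almost parallel forms in an intrinsic setting, see Aino \cite{Ain}.

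Section \ref{sec2} contains the analytic and algebraic lemmas. The theorems and corollaries are proved in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}

If $c>0$, composing with the inclusion $F^{n+m}(c)\subset\R^{n+m+1}$ replaces $H^2$ by $c+H^2$. So we take $c=0$. Throughout this section $M^n$ is compact, connected and immersed in $\R^{n+m}$, $n\ge6$, and
\begin{equation}\label{pinch}
\Ric\ge\rho:=\frac{n^2H^2}{n+2+s}\qquad\text{for a constant }0<s<s_2.
\end{equation}
The function $\rho\ge0$ is smooth, and $\rho\not\equiv0$ because $M$ is compact.

Let $A_\nu$ be the shape operators of an orthonormal normal frame, let $B_\nu$ be their traceless parts, and write $|B|^2=\sum_\nu|B_\nu|^2$. Put $T=\Ric-\rho g\ge0$ and $\tau=\tr T$. The Gauss equation reads $\Ric=\sum_\nu\big((\tr A_\nu)A_\nu-A_\nu^2\big)$. Its trace gives
\begin{equation}\label{t}
\tau+|B|^2=t\rho,\qquad t:=\frac{n-2+(n-1)s}{n}<\frac{2(n-2)^2}{n(n-3)}<2.
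\end{equation}
We always have $2\le p\le\frac n2$, $q=n-p$ and $\delta_p=s/s_p-1$. Note that
\begin{equation}\label{nt}
nt\ge n-2+(n-1)s_p=pq\,s_p\qquad\text{if }s_p\le s.
\end{equation}

For a $p$-plane $E\subset T_xM$ spanned by the first $p$ vectors of an orthonormal basis, set
\[
V(E)=\sum_{i\le p<j}\Big(\la\operatorname{II}(e_i,e_i),\operatorname{II}(e_j,e_j)\ra-2|\operatorname{II}(e_i,e_j)|^2\Big),\qquad V_p(x)=\min_EV(E).
\]
The next lemma is the Elworthy--Rosenberg form of the theorem of Lawson--Simons and Xin. We recall a proof.

\begin{lem}[\cite{ER,LS,Xin}]\label{LS}
If the lowest eigenvalue of $-\Delta+V_p$ is positive, then $H_p(M;\Z)=H_{n-p}(M;\Z)=0$.
\end{lem}

\begin{proof}
Approximate $V_p$ from below by a smooth function and take a first eigenfunction. This gives a smooth $u>0$ with $\Delta u<V_pu$. By \cite{FF}, applied to the metric $u^{2/p}g$, a nonzero class in $H_p(M;\Z)$ contains an integral cycle $\Sigma$ minimizing $\int u\,d\|\Sigma\|$.

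Vary $\Sigma$ by the flows of the gradients $X_a$ of the Euclidean coordinates. We have $\sum_aX_aX_au=\Delta u$ and $\sum_aX_a\otimes\nabla X_a=0$. By \cite{LS,Xin}, the second derivatives of the Jacobians of these flows on a $p$-plane $E$ sum to $-V(E)$. Hence the second variations sum to $\int(\Delta u-uV(T_x\Sigma))\,d\|\Sigma\|<0$, a contradiction. The same argument applies in degree $n-p$, since $V(E^\perp)=V(E)$.
\end{proof}

Since $\rho$ is not constant and may vanish, we need a weighted form of the Lichnerowicz estimate. As in De Lellis and Topping \cite{DT}, we combine the Bochner formula with the contracted Bianchi identity. Write $\mathbb Eu=\int\rho u\big/\int\rho$.

\begin{lem}\label{Poin}
There is a constant $\lambda\in(\frac45,1]$ such that $\int|\nabla u|^2\ge\lambda\int\rho(u-\mathbb Eu)^2$ for all $u\in W^{1,2}(M)$.
\end{lem}

\begin{proof}
By Rellich's theorem, the best constant $\lambda_1$ is positive and is attained by a smooth nonconstant $u$ with $-\Delta u=\lambda_1\rho u$. Let $U$ and $T^\circ$ be the traceless parts of $\nabla^2u$ and $T$. Put
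\[
I=\int\rho^2u^2>0,\qquad J=\int\rho|\nabla u|^2,\qquad Y=\int|U|^2.
\]
The Bochner formula gives $J+Y\le\frac{n-1}n\lambda_1^2I$.

The tensor $\Scal g-2\Ric=((n-2)\rho+\tau)g-2T$ is divergence-free, and it is at most $(n-2+t)\rho g$. Integrating it against $\nabla^2(u^2/2)$ yields
\[
(n-2+t)J\ge(n-2)\lambda_1I+\frac{(n-2)\lambda_1}n\int\tau\rho u^2+2\int u\la T^\circ,U\ra.
\]
Since $T\ge0$, we have $|T^\circ|^2\le\frac{n-1}n\tau^2\le\frac{n-1}nt\rho\tau$. Therefore
\[
2|u\la T^\circ,U\ra|\le\frac{(n-2)\lambda_1}n\tau\rho u^2+\frac{(n-1)t}{(n-2)\lambda_1}|U|^2.
\]
Combining these inequalities, we find
\[
(n-2)\lambda_1I\le\max\Big\{n-2+t,\ \frac{(n-1)t}{(n-2)\lambda_1}\Big\}\,\frac{n-1}n\lambda_1^2I.
\]
If the second entry were the maximum, then $t\ge n(n-2)^2/(n-1)^2>2$, contrary to \eqref{t}. Hence
\[
\lambda_1\ge\frac{n(n-2)}{(n-1)(n-2+t)}>\frac{n-2}{n-1}\ge\frac45.\qedhere
\]
\end{proof}

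For two vectors $\omega_1,\omega_2$ in a Hermitian space, with Gram matrix $G$, put $\gamma=\det G/\tr G$, and put $\gamma=0$ if $G=0$. The next lemma says that two sections which are orthogonal on average must either vary or be pointwise independent.

\begin{lem}\label{two}
Let $\omega_1,\omega_2$ be $C^1$ sections of a Hermitian bundle of rank at least two with a metric connection, and suppose $\mathbb E\la\omega_i,\omega_j\ra=\frac12\delta_{ij}$. Then for $0<\lambda'\le\lambda$,
\[
\int\big(|\nabla\omega_1|^2+|\nabla\omega_2|^2+\lambda'\rho\gamma\big)\ge\frac{\lambda'}4\int\rho.
\]
\end{lem}

\begin{proof}
Let $h=\sqrt{\tr G}$, and let $w$ be the traceless part of $G/h$, extended by zero where $h=0$. Both are Lipschitz, and $|w|^2=\frac12h^2-2\gamma$. We claim that almost everywhere
\begin{equation}\label{Kato}
|\nabla w|^2+|\nabla h|^2\le2\big(|\nabla\omega_1|^2+|\nabla\omega_2|^2\big).
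\end{equation}
It suffices to consider a point with $h>0$ and a tangent vector $X$ there. After a constant unitary change of the pair, $\omega_i=h\sigma_i\epsilon_i$ at this point, where $\epsilon_1,\epsilon_2$ are orthonormal and $\sigma\in\R^2$ is a unit vector. Put $x_{ij}=\la\nabla_X\omega_i,\epsilon_j\ra$.

The two off-diagonal entries of $X(G/h)$ have modulus $|\sigma_2x_{12}+\sigma_1\overline{x_{21}}|$. They contribute at most $2(|x_{12}|^2+|x_{21}|^2)$ to $|X(G/h)|^2$. Next write $(\operatorname{Re}x_{11},\operatorname{Re}x_{22})=(Xh)\sigma+\xi$, where $\xi\perp\sigma$. The diagonal of $X(G/h)$ is that of
\[
(Xh)\,\sigma\otimes\sigma+\sigma\otimes\xi+\xi\otimes\sigma.
\]
This matrix has squared norm $(Xh)^2+2|\xi|^2\le2(|x_{11}|^2+|x_{22}|^2)-(Xh)^2$. This proves \eqref{Kato}.

We have $\mathbb Eh^2=1$, $\mathbb E(hw)=0$ and $\mathbb E|w|^2\le1$. By the Cauchy--Schwarz inequality,
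\[
|\mathbb Ew|^2=\big|\mathbb E\big((1-h\,\mathbb Eh)w\big)\big|^2\le1-(\mathbb Eh)^2=\mathbb E(h-\mathbb Eh)^2.
\]
Apply Lemma \ref{Poin} to $h$ and to the entries of $w$. This gives
\[
\int(|\nabla w|^2+|\nabla h|^2)\ge\lambda'\int\rho|w|^2=\lambda'\int\rho\big(\tfrac12-2\gamma\big),
\]
and \eqref{Kato} finishes the proof.
\end{proof}

We turn to the algebra. For a symmetric endomorphism $A$, let $\widehat A$ be its extension to $p$-forms as a derivation. The Hodge Laplacian on $p$-forms is $\nabla^*\nabla+\mathcal B_p$, where
\[
\mathcal B_p=\sum_\nu\big((\tr A_\nu)\widehat A_\nu-\widehat A_\nu^{\,2}\big);
\]
see \cite{Sav,CS}. For $I\subset\{1,\dots,n\}$ with $|I|=p$, let $v_I\in\R^n$ be the unit vector $\sqrt{n/(pq)}\,(\mathbf 1_I-\frac pn\mathbf 1)$. On $p$-forms define
\[
D_\nu^{(p)}=|B_\nu|^2-\frac n{pq}\widehat B_\nu^{\,2}.
\]
Choose an eigenbasis of $B_\nu$, and identify $B_\nu$ with its vector of eigenvalues. Then the basic form $e_I$ is an eigenvector of $D^{(p)}_\nu$ with eigenvalue
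\begin{equation}\label{eig}
|B_\nu|^2-\la B_\nu,v_I\ra^2\ge0.
\end{equation}
The following lemma is the key pointwise estimate. Without the terms in parentheses, its two inequalities are those of \cite{XLG,GTZ} and of \cite{CS}.

\begin{lem}\label{core}
Let $\kappa_p=1-(p-1)^{-2}$, and let $\omega_E$ be a unit decomposable form representing a $p$-plane $E$. Then
\begin{align}
V(E)&\ge-\delta_p\rho+\frac{\kappa_p}{s_p}\Big(\tau+\sum_\nu\la D^{(p)}_\nu\omega_E,\omega_E\ra\Big),\label{V}\\
\mathcal B_p&\ge-\delta_p\rho+\frac1{s_p}\Big(\tau+\frac q{q-1}\sum_\nu D^{(p)}_\nu\Big).\label{Bo}
\end{align}
\end{lem}

\begin{proof}
Put $p'=\frac p{p-1}$ and $q'=\frac q{q-1}$. Then $p'\ge q'>1$, $p'+q'=2+s_p$ and $pp'+qq'=n+2+s_p$.

Decompose $A=A_\nu$ into blocks with respect to $E\oplus E^\perp$. Let $x,y$ be the traces of the two diagonal blocks, and let $a,b$ be the squared norms of their traceless parts. Let $\mu$ be the squared norm of one off-diagonal block. For $R_A=(\tr A)A-A^2$ we have $\tr_ER_A=x^2/p'+xy-a-\mu$, and likewise on $E^\perp$. Hence
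\begin{equation}\label{id}
\begin{aligned}
s_p(xy-2\mu)={}&p'\tr_ER_A+q'\tr_{E^\perp}R_A-(\tr A)^2\\
&+p'a+q'b+(2-s_p)\mu.
\end{aligned}
\end{equation}
Sum over $\nu$. The left side becomes $s_pV(E)$, and the first line on the right becomes
\[
(s_p-s)\rho+p'\tr_ET+q'\tr_{E^\perp}T\ge(s_p-s)\rho+\tau.
\]
We have $a+b+2\mu=|B_\nu|^2-\frac n{pq}(\tr_EB_\nu)^2$ and $|\widehat B_\nu\omega_E|^2=(\tr_EB_\nu)^2+\mu$. Thus
\[
\la D^{(p)}_\nu\omega_E,\omega_E\ra=a+b+\Big(2-\frac n{pq}\Big)\mu.
\]
Now \eqref{V} follows from
\[
2-s_p=\frac{p-2}{p-1}+\frac{q-2}{q-1}\ge\kappa_p\Big(\frac{p-1}p+\frac{q-1}q\Big)=\kappa_p\Big(2-\frac n{pq}\Big).
\]

For \eqref{Bo}, apply \eqref{id} to the coordinate planes of an eigenbasis of $A$, where $\mu=0$. All operators below are diagonal in the basis $e_I$, so
\[
s_p\big((\tr A)\widehat A-\widehat A^{\,2}\big)\ge p'\widehat{R_A}+q'(\tr R_A-\widehat{R_A})-(\tr A)^2+q'D^{(p)}_\nu.
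\]
Sum over $\nu$ and use $0\le\widehat T\le\tau$.
\end{proof}

Finally, two different eigenvalues \eqref{eig} cannot both be small compared with $|B_\nu|^2$, unless their index sets are complementary.

\begin{lem}\label{angle}
Let $|I|=p\le|J|=r\le\frac n2$, with $J\ne I$ and $J\ne I^c$. Put $\vartheta=\frac n{(p+1)q}$ if $r>p$, and $\vartheta=\frac{q-1}q\cdot\frac n{pq}$ if $r=p$. Then for $z\in\R^n$ and $a_1,a_2\ge0$, not both zero,
\[
a_1\big(|z|^2-\la z,v_I\ra^2\big)+a_2\big(|z|^2-\la z,v_J\ra^2\big)\ge\vartheta\,\frac{a_1a_2}{a_1+a_2}|z|^2.
\]
\end{lem}

\begin{proof}
The two largest eigenvalues of $a_1v_I\otimes v_I+a_2v_J\otimes v_J$ have sum $a_1+a_2$ and product $a_1a_2(1-\la v_I,v_J\ra^2)$. The left side is at least $|z|^2$ times the smaller of them. So it suffices to prove $1-\la v_I,v_J\ra^2\ge\vartheta$. We have
\[
\la v_I,v_J\ra=\frac{n|I\cap J|-pr}{\sqrt{pq\,r(n-r)}}.
\]
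If $r>p$, the numerator has modulus at most $p(n-r)$. Hence $1-\la v_I,v_J\ra^2\ge\frac{n(r-p)}{rq}\ge\vartheta$.

If $r=p$, then $1-\la v_I,v_J\ra^2=x(2-x)$ with $x=n|I\setminus J|/(pq)$. By concavity we need only check the extreme values of $|I\setminus J|$. The value $1$ gives at least $\frac n{pq}$, and so does the value $p-1$ when $p=q$. When $p<q$, the value $p$ gives $n(q-p)/q^2$. This is at least $\vartheta$, because $p(q-p)\ge q-1$.
\end{proof}

\section{Proofs of the Theorems}\label{sec3}

\subsection{Proof of Theorem \ref{A}}
By (a) and Theorem \ref{GTZ} with $k=2$, $M$ is simply connected. So $M$ is orientable and $H_1=H_{n-1}=0$, where homology has integer coefficients. We reduce to $c=0$, and then \eqref{pinch} holds with $s=\frac65s_k$. Note that $\delta_p\le\frac15$ for $2\le p\le k$.

Call $p\in\{2,\dots,k\}$ \emph{critical} if the lowest eigenvalue of $-\Delta+V_p$ is nonpositive. If $p$ is not critical, then $H_p=H_{n-p}=0$ by Lemma \ref{LS}. Since $V_p\ge-\delta_p\rho$, a critical $p$ has $\delta_p\ge0$. Thus $s_p\le s$, and in particular $p\ge3$.

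\medskip\noindent\emph{Step 1: at most one degree is critical.}
Suppose that $p<r$ are both critical. Let $u,v$ be the corresponding positive first eigenfunctions, normalized by $\mathbb Eu^2=\mathbb Ev^2=\frac12$. View $(u,0)$ and $(0,v)$ as sections of the trivial bundle $\mathbb C^2$, so that $\gamma=u^2v^2/(u^2+v^2)$.

We use \eqref{V} in both degrees, noting that $\kappa_r/s_r\ge\kappa_p/s_p$. For each $\nu$, apply Lemma \ref{angle} to the lowest eigenvalues of $D_\nu^{(p)}$ and $D_\nu^{(r)}$. With \eqref{t} and \eqref{nt} this gives
\[
(V_p+\delta_p\rho)u^2+(V_r+\delta_r\rho)v^2\ge\frac{\kappa_p}{s_p}\,\frac n{(p+1)q}\,(\tau+|B|^2)\gamma\ge\ell_p\,\rho\gamma,
\]
where $\ell_p=\kappa_p\,p/(p+1)$. Integrate, and apply Lemma \ref{two} with $\lambda'=\min\{\lambda,\ell_p\}$. We obtain
\[
\min\{\lambda,\ell_p\}\le2(\delta_p+\delta_r).
\]
Since $q\ge p+2$, we have $\frac{s_r}{s_p}\le\frac{(p-1)(q-1)}{p(q-2)}\le1-p^{-2}$. Hence $1+\delta_p\le\frac65(1-p^{-2})$, and
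\[
\min\{\lambda,\ell_p\}\le\frac45-\frac{12}{5p^2}.
\]
This is false. Indeed $\lambda>\frac45$, and
\[
\ell_3=\tfrac9{16}>\tfrac8{15},\quad \ell_4=\tfrac{32}{45}>\tfrac{13}{20},\quad \ell_5=\tfrac{25}{32}>\tfrac{88}{125},\quad \ell_p\ge\tfrac{144}{175}>\tfrac45\ \ (p\ge6).
\]

\medskip\noindent\emph{Step 2: a critical $p$ has $b_p\le1$ if $p<\frac n2$, and $b_p\le2$ if $p=\frac n2$.}
If $p<\frac n2$, let $\mathcal E$ be the bundle of complex $p$-forms. If $p=\frac n2$, let $\mathcal E$ be either of the two eigenbundles of the Hodge star on complex $p$-forms. These are parallel and are preserved by the Hodge Laplacian. In the latter case $\widehat B_\nu$ anticommutes with the star. So $D_\nu^{(p)}$ preserves $\mathcal E$, and its eigenvalues there are the numbers \eqref{eig}, one for each unordered pair $\{I,I^c\}$.

It suffices to show that $\mathcal E$ has no two independent harmonic sections. By \eqref{Bo}, a harmonic form satisfies $\int|\nabla\omega|^2\le\delta_p\int\rho|\omega|^2$. Thus $\mathbb E|\omega|^2=0$ forces $\omega$ to be parallel, and hence zero. So if there were two independent harmonic sections, we could choose them with $\mathbb E\la\omega_i,\omega_j\ra=\frac12\delta_{ij}$.

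At a point, let $a_1\ge a_2$ be the eigenvalues of their Gram matrix, and let $d_1\le d_2$ be the two lowest eigenvalues of $D_\nu^{(p)}$ on $\mathcal E$. The min-max principle and Lemma \ref{angle} give
\[
\sum_i\la D_\nu^{(p)}\omega_i,\omega_i\ra\ge a_1d_1+a_2d_2\ge\frac{q-1}q\,\frac n{pq}|B_\nu|^2\gamma.
\]
By \eqref{Bo}, \eqref{t} and \eqref{nt},
\[
\sum_i\la(\mathcal B_p+\delta_p\rho)\omega_i,\omega_i\ra\ge\frac n{pq\,s_p}(\tau+|B|^2)\gamma\ge\rho\gamma.
\]
The Bochner formula and Lemma \ref{two} now yield
\[
\delta_p\int\rho\ge\int\big(|\nabla\omega_1|^2+|\nabla\omega_2|^2+\rho\gamma\big)\ge\frac\lambda4\int\rho.
\]
This contradicts $\delta_p\le\frac15<\frac\lambda4$.

\medskip\noindent\emph{Step 3: torsion.}
Suppose that (1) fails, and let $p$ be the critical degree. Since $H_{p-1}=0$, the group $H_{n-p}\cong H^p$ is free. If $p<k$, then $p+1$ is not critical, so
\[
\operatorname{Tors}H_p\cong\operatorname{Tors}H^{p+1}\cong\operatorname{Tors}H_{n-p-1}=0.
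\]
Together with Step 2 this proves (2), except that we must still exclude $H_p\cong\Z$ when $n=2p$.

\medskip\noindent\emph{Step 4: the case $n=2p$ and $H_p\cong\Z$.}
Here $M$ has signature $\pm1$. It is homotopy equivalent to a complex $S^p\cup e^{2p}$ of Hopf invariant $\pm1$. By Adams' theorem \cite{Ada}, $n=8$ or $16$. Also $M$ is spin, being $3$-connected.

Consider the Dirac operator twisted by the normal bundle $NM$. Its square is $\nabla^*\nabla+\frac14\Scal+\mathcal R$; see \cite{LM}. By the Ricci equation, the blocks of $\mathcal R$ are, up to a common sign,
\[
\frac12\sum_{i,j}[B_\nu,B_{\nu'}]_{ij}\,\mathrm{cl}(e_i)\mathrm{cl}(e_j)=\la B_\nu,B_{\nu'}\ra-\sum_i\mathrm{cl}(B_\nu e_i)^*\,\mathrm{cl}(B_{\nu'}e_i),
\]
where $\mathrm{cl}$ is Clifford multiplication. The right side defines a difference of two nonnegative operators, each of norm at most $|B|^2$. Thus $\|\mathcal R\|\le t\rho$.

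If we twist by $NM^{\otimes j}$ instead, the zeroth order term is at least $(\frac n4-jt)\rho$. Since $t<2$ and $\rho\not\equiv0$, there are no harmonic spinors for $0\le j\le\frac n8$. The index theorem gives
\[
\big\la\widehat A(M)\operatorname{ch}(NM\otimes\mathbb C)^j,[M]\big\ra=0,\qquad0\le j\le\tfrac n8.
\]
Recall that $TM\oplus NM$ is trivial. For $n=8$, these relations say that the Pontryagin numbers satisfy $7p_1^2=4p_2$ and $p_1^2=4p_2$. For $n=16$, they give
\[
\big\la\widehat A(M)\big(\operatorname{ch}(NM\otimes\mathbb C)-\operatorname{rank}NM\big)^2,[M]\big\ra=0,
\]
that is, $p_2^2=0$. The vanishing of the $\widehat A$-genus then gives $p_4=0$. In both cases all Pontryagin numbers vanish, and so does the signature. This contradiction completes the proof.\qed

\subsection{Proof of Corollary \ref{CorA}}
The homological statements are Theorem \ref{A} for $k=[\frac n2]$, together with the freeness of $H_{n-p}$ from Step 3. A simply connected homology sphere is homeomorphic to $S^n$ by the generalized Poincar\'e conjecture. If $n=6$, then $M$ is $2$-connected. It is therefore diffeomorphic to $S^6$ or to a connected sum of copies of $S^3\times S^3$ \cite{Wal}, and $b_3\le2$ allows at most one copy.\qed

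\subsection{Proof of Corollary \ref{CorB}}
By Theorem \ref{GTZ} and Corollary \ref{CorA}, it suffices to check that $s_k\le\frac65s_{[n/2]}$. For $n\ge11$ this follows from
\[
(k-1)(n-k-1)\ge\frac{(n-3)(2n-3)}9\ge\frac56\cdot\frac{(n-2)^2}4,
\]
where the last inequality is equivalent to $n^2-12n+12\ge0$. For $n=7,8,9,10$, the ratio $s_k/s_{[n/2]}$ is at most $1,\frac98,\frac65,\frac{16}{15}$, respectively.\qed

\subsection{Proof of Theorem \ref{B}}
The notation of Section \ref{sec2} is no longer in use. The examples will be small corrections of
\[
\big\{(x,y,z)\in\R^N\times\R^N\times\R^d:\ |x|^2+|y|^2=2N-2\Psi(z),\ \ |x|^2-|y|^2=-2P(z)\big\},
\]
with $d$ fixed and $N$ large. The pinching will hold if $\Psi-\frac12|z|^2$ is convex with small Hessian and $P$ almost solves $\Delta P-\nabla\Psi\cdot\nabla P+2P=0$. The topology is determined by the sign of $P$ at infinity. We first construct $\Psi$ and $P$.

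Let $\cS^j$ be the space of smooth functions on $\R^d$ with $|\partial^af|\le C_a(1+|z|)^{j-|a|}$ for all multi-indices $a$. We say that $f\in\cS^2$ has \emph{profile} $\varphi\in C^\infty(S^{d-1})$ if $f-|z|^2\varphi(z/|z|)$ agrees with an element of $\cS^1$ outside a compact set.

Call a smooth convex function $\psi$ \emph{admissible} if it vanishes near $0$ and equals $c_1|z|-c_2$ outside a compact set, for some constants $c_1,c_2$. For such $\psi$ put
\[
\Psi=\tfrac12|z|^2+\psi,\qquad \cT f=\nabla\Psi\cdot\nabla f-2f.
\]
The field $\nabla\Psi$ equals $z$ near $0$, and convexity gives $z\cdot\nabla\Psi\ge|z|^2$. If $\Phi_t$ is its flow, then $\zeta=\lim_{t\to\infty}e^t\Phi_{-t}$ is a diffeomorphism of $\R^d$. It is the identity near $0$, and it carries $\nabla\Psi$ to the Euler field.

For large $|z|$ the field is $(|z|+c_1)\,z/|z|$. Hence $\zeta=(|z|+c_1)Y(z/|z|)$ there, where $Y$ is nowhere zero and $Y/|Y|$ is a diffeomorphism of $S^{d-1}$. In particular, the spaces $\cS^j$ are the same in the coordinates $z$ and $\zeta$.

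\begin{lem}\label{transport}
Let $\psi$ be admissible.
\begin{itemize}
\item[(1)] If $h\in\cS^0$ is constant near $0$, then $\cT f=h$ has a solution $f\in\cS^2$ which is constant near $0$ and has a profile. If $\psi$ and $h$ are even in $z_1$, so is $f$.
\item[(2)] If $h\in\cS^2$ vanishes for $|z|\le1$, then $\cT f=h$ has a solution with
\[
|\partial^af|\le C_a'(1+|z|)^{2-|a|}\log(2+|z|).
\]
The $C_a'$ depend only on $\psi$ and on the constants in the $\cS^2$ estimates for $h$.
\end{itemize}
\end{lem}

\begin{proof}
In the coordinates $\zeta$, a solution is
\[
f(\zeta)=-\tfrac12h(0)+\int_0^1\big(h(t\zeta)-h(0)\big)t^{-3}\,dt.
\]
In case (2) the integrand vanishes for $t|\zeta|$ below a fixed positive constant. Differentiation under the integral sign then gives the estimate. In case (1), write $\int_0^1=\int_0^\infty-\int_1^\infty$ for $|\zeta|\ge1$. The first term is smooth and homogeneous of degree two in $\zeta$, and the second satisfies the estimates of $\cS^0$. The form of $\zeta$ at infinity shows that $f$ has a profile.
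\end{proof}

Choose $d$ so large that $K$ embeds in $S^{d-2}$ with a smooth regular neighbourhood $\{g\le0\}$, where $g\in C^\infty(S^{d-2})$ has $0$ as a regular value. All large $d$ will do, so we can later arrange $n=2N+d-2$ for either parity of $n$.

\begin{lem}\label{model}
For every $\eta>0$ there are an admissible $\psi$ and a function $P\in\cS^2$ with profile $\varphi$ such that
\[
0\le\nabla^2\psi\le\eta,\qquad|\Delta P-\cT P|\le\eta,\qquad4\varphi^2+|\nabla\varphi|^2\ge4,
\]
and $\{\varphi<0\}$ is homotopy equivalent to $K$.
\end{lem}

\begin{proof}
Write $z=(z_1,r\theta)$ with $r\ge0$ and $\theta\in S^{d-2}$. Take a radial admissible function $\psi_0=\psi_0(|z|)$ with $\nabla^2\psi_0\le\eta/2$, whose Hessian is positive definite on $1<|z|<4$. Put $v(r)=r+\psi_0'(r)$.

Let $\chi(r)\in[0,1]$ be smooth, equal to $0$ for $r\le2$ and to $1$ for $r\ge3$. Let $\chi_1$ be an even cutoff function supported in $[-1,1]$ and equal to $1$ near $0$. Define
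\[
\psi_1=\psi_0-\tfrac14z_1^2\chi_1(z_1)\,v(r)\,\partial_r\log\big(1+\epsilon\chi(r)g(\theta)\big).
\]
The perturbation has compact support in $1<|z|<4$. So we can fix $\epsilon>0$ so small that $\psi_1$ is admissible and $\nabla^2\psi_1\le\eta$. Let $\cT_1$ and $\zeta$ be associated with $\psi_1$. The map $\zeta$ commutes with the reflection $z_1\mapsto-z_1$.

Put $P_0=\zeta_1^2$, so that $\cT_1P_0=0$. Its profile $\varphi_0$ is $z_1^2$ times a smooth positive function on $S^{d-1}$. By Lemma \ref{transport}(1), solve $\cT_1P_1=\Delta P_0$. We compute the profile $\varphi_1$ of $P_1$ on the equator $z_1=0$.

On the hyperplane $z_1=0$ we have $\cT_1=v\partial_r-2$, and $|\zeta|$ is a function $\varrho(r)$ of $r$ alone, with $v\varrho'=\varrho$. Put $A=\partial_1\zeta_1$ there. Differentiating the equation $(z+\nabla\psi_1)\cdot\nabla\zeta_1=\zeta_1$ in $z_1$ gives $v\,\partial_rA+(\partial_1^2\psi_1)A=0$. By the choice of $\psi_1$, it follows that on the hyperplane
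\[
\Delta P_0=2A^2=A_0(r)\big(1+\epsilon\chi(r)g(\theta)\big)
\]
for a positive function $A_0$ of $r$. Integrate $\partial_r(P_1/\varrho^2)=\Delta P_0/(v\varrho^2)$ from a small radius to infinity. We find that $\varphi_1=C_0+C_1g$ on the equator, with constants $C_0$ and $C_1>0$. Since $\cT_1|\zeta|^2=0$, we may add a multiple of $|\zeta|^2$ to $P_1$ and arrange $C_0=0$.

The function $\Delta P_1\in\cS^0$ is constant near $0$. So we can solve $\cT_1P_2=\Delta P_1$, with profile $\varphi_2$. For large $R$ put
\[
f_R=R^2\varphi_0+\varphi_1+R^{-2}\varphi_2.
\]
Use $(z_1,\theta)$ as coordinates on a small fixed collar of the equator. For large $R$, the function $f_R$ is positive outside the collar, and it is even and convex in $z_1$ inside the collar. Hence $\{f_R<0\}$ deformation retracts onto $\{C_1g+R^{-2}\varphi_2<0\}\subset S^{d-2}$. For large $R$ this set is homotopy equivalent to $K$.

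Moreover $4f_R^2+|\nabla f_R|^2$ has a positive lower bound independent of large $R$. Otherwise $f_R\to0$ and $\nabla f_R\to0$ along a sequence of points with $R\to\infty$. The first condition forces $z_1=O(R^{-1})$, and then $\partial_1f_R\to0$ forces $z_1=O(R^{-2})$. So $R^2\varphi_0$ and its $\theta$-derivatives tend to $0$. A limit point would then be a critical point of $g$ with value $0$, which is impossible.

Fix $\Lambda>0$ with $\Lambda^2(4f_R^2+|\nabla f_R|^2)\ge4$ for all large $R$, and set
\[
\psi(z)=R^2\psi_1(z/R),\qquad P(z)=\Lambda\big(R^4P_0+R^2P_1+P_2\big)(z/R).
\]
Then $P$ has profile $\Lambda f_R$, and $\Delta P-\cT P=\Lambda R^{-2}(\Delta P_2)(z/R)$. As $\Delta P_2$ is bounded, any sufficiently large $R$ works.
\end{proof}

We now prove Theorem \ref{B}. It suffices to treat $c=0$. Indeed, the strict inequality survives a $C^2$-small change of the ambient metric, so a sufficiently small copy of a Euclidean example works in $F^{n+2}(c)$.

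Fix $0<\eta\le\frac12$ with $(2d+1)\eta<\varepsilon$, and take $\psi$ and $P$ from Lemma \ref{model}. Put $L=1+\sup|\nabla^2P|$ and $W=|\nabla P|^2-2\Psi\in\cS^2$. The bound on the profile gives $W\ge|z|^2-C$ for a constant $C$. From now on $N\to\infty$, and all error terms are uniform on $|z|^2\le2N$.

\medskip\noindent\emph{Step 1: definition of $M$.}
Put
\[
\sigma=\frac{\nabla^2P(\nabla\Psi,\nabla\Psi)-2P}{2N}+\frac{\nabla^2P(\nabla P,\nabla P)-2P}{2N+W}+\frac{2L^2}N\,z\cdot\nabla P.
\]
For large $N$ we have $2N+W\ge N+|z|^2$, so $N\sigma$ is bounded in $\cS^2$ uniformly in $N$. In particular $\sigma=O(1)$. Lemma \ref{transport}(2) gives a function $Q$ with
\[
\cT Q=-\chi(|z|)\sigma=-\sigma+o(1),\qquad|\nabla^jQ|=O(N^{-j/2}\log N)\quad(j=0,1,2).
\]
Set $\Psi_N=\Psi+L^2|z|^2/N$ and $P_N=P+Q$. On $\R^N\times\R^N\times\R^d=\R^{n+2}$ define
\[
F=\tfrac12(|x|^2+|y|^2)+\Psi_N(z)-N,\qquad G=\tfrac12(|x|^2-|y|^2)+P_N(z).
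\]
Let $M=\{F=G=0\}$. This set is compact, and $|z|^2\le2N$ on it.

The function $|\nabla\Psi|^2-2\Psi$ is constant at infinity, and $\cT P$ is bounded. So on $M$,
\begin{align*}
a_{11}&:=|\nabla F|^2=2N-2\Psi_N+|\nabla\Psi_N|^2=2N+O(1),\\
a_{22}&:=|\nabla G|^2=2N-2\Psi_N+|\nabla P_N|^2=2N+W+O(\log N),\\
a_{12}&:=\nabla F\cdot\nabla G=\nabla\Psi_N\cdot\nabla P_N-2P_N\\
&\phantom{:}=\cT P-\sigma+\tfrac{2L^2}Nz\cdot\nabla P+o(1)=O(1).
\end{align*}
Hence $M$ is a smooth submanifold of dimension $n$.

\medskip\noindent\emph{Step 2: curvature.}
Put $a'=a_{22}-a_{12}^2/a_{11}$, so that $0<a_{11}/a'\le1+o(1)$. An orthonormal normal frame is
\[
\xi_1=\frac{\nabla F}{\sqrt{a_{11}}},\qquad\xi_2=\frac1{\sqrt{a'}}\Big(\nabla G-\frac{a_{12}}{a_{11}}\nabla F\Big)=\frac{\nabla G}{\sqrt{a_{22}}}+O(N^{-1}).
\]
Its shape operators are $-S_1/\sqrt{a_{11}}$ and $-S_2/\sqrt{a'}$, where $S_1$ and $S_2$ are the restrictions to $TM$ of $\nabla^2F$ and $\nabla^2G-\frac{a_{12}}{a_{11}}\nabla^2F$. Let $X$ be a unit tangent vector, with component $X_z$ in $\R^d$.

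We have $S_1=1+Z$, where
\[
0\le Z\le1,\qquad\tr Z\le d\eta+o(1),\qquad\la ZX,X\ra\ge2L^2|X_z|^2/N.
\]
Since $n-3\ge N$, it follows that
\begin{equation}\label{R1}
\big\la\big((\tr S_1)S_1-S_1^2\big)X,X\big\ra\ge n-1+(n-3)\la ZX,X\ra\ge n-1+2L^2|X_z|^2.
\end{equation}

Since $|x|^2-|y|^2=-2P_N$ on $M$, the numbers $\nabla^2G(\xi_1,\xi_1)$ and $\nabla^2G(\xi_2,\xi_2)$ equal the first and second terms of $\sigma$, up to $o(1)$. Also $\tr S_1/a_{11}=1+o(1)$. Therefore
\[
\tr S_2=\Delta P_N-\sum_i\nabla^2G(\xi_i,\xi_i)-a_{12}+o(1)=\Delta P-\cT P+o(1),
\]
and $|\tr S_2|\le\eta+o(1)$. Moreover
\[
|S_2X|^2\le1+L^2|X_z|^2+o(1),\qquad|\la S_2X,X\ra|\le1+L|X_z|^2+o(1).
\]
Hence
\begin{equation}\label{R2}
\big\la\big((\tr S_2)S_2-S_2^2\big)X,X\big\ra\ge-1-\eta-2L^2|X_z|^2-o(1).
\end{equation}

The Gauss equation, \eqref{R1} and \eqref{R2} give $a_{11}\Ric(X,X)\ge n-2-\eta-o(1)$. On the other hand, $a_{11}H^2=(1+\frac1n\tr Z)^2+O(n^{-2})$. Consequently
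\[
a_{11}\big(\Ric(X,X)-(n-2-\varepsilon)H^2\big)\ge\varepsilon-(2d+1)\eta-o(1),
\]
which is positive for large $N$.

\medskip\noindent\emph{Step 3: topology.}
Let $P_\infty=|z|^2\varphi(z/|z|)$. This is a $C^1$ function with $|\nabla P_\infty|\ge2|z|$. The differences $\Psi_N-\frac12|z|^2\ge0$ and $P_N-P_\infty$ are $O(\sqrt N)$, and their gradients are $O(1)$.

In the definition of $F$ and $G$, interpolate linearly from $(\Psi_N,P_N)$ to $(\frac12|z|^2,P_\infty)$. On each of the resulting zero sets we have $|z|^2\le2N$, and the formulas of Step 1 give
\[
a_{11}=2N+O(\sqrt N),\qquad a_{12}=O(\sqrt N),\qquad a_{22}\ge2N-O(\sqrt N).
\]
So these compact zero sets are all regular. Hence $M$ is $C^1$-diffeomorphic to the zero set of $G_\infty=\frac12(|x|^2-|y|^2)+P_\infty(z)$ in a round sphere $S^{n+1}$.

Let $\Omega_\pm=\{\pm G_\infty\ge0\}\subset S^{n+1}$. By homogeneity, and by shrinking $x$ to $0$, the set $\Omega_-$ is homotopy equivalent to $\{(y,z):P_\infty(z)<\frac12|y|^2\}$. The latter is the union of its two open subsets $\{y\ne0\}$ and $\{P_\infty<0\}$. The first deformation retracts onto $(\R^N\setminus0)\times\{0\}$, and the second onto $\{0\}\times\{P_\infty<0\}$. Their intersection is $(\R^N\setminus0)\times\{P_\infty<0\}$. Thus $\Omega_-$ has the homotopy type of the join $S^{N-1}*K$, and
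\[
\widetilde H_{j+N}(\Omega_-)\cong\widetilde H_j(K).
\]
In the same way $\Omega_+\simeq S^{N-1}*\{\varphi>0\}$. Both sets are connected. For $i<n$, the Mayer--Vietoris sequence gives $\widetilde H_i(M)\cong\widetilde H_i(\Omega_-)\oplus\widetilde H_i(\Omega_+)$. So $M$ is connected and has the required homology.\qed

\end{document}
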